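\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^n}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\SL}{\mathrm{SL}_{n+1}(\R)}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sln}{\mathfrak{sl}_{n+1}(\R)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dev}{\operatorname{Dev}}
\newcommand{\Ein}{\mathcal{E}^{\mathrm{in}}}
\newcommand{\Eout}{\mathcal{E}^{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
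\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{nota}{Notation}

\title[Strictly convex manifolds by alternating bending]{Strictly convex
projective manifolds of finite volume by alternating bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that in each dimension $n\geqslant 2$ there are
non-compact strictly convex projective manifolds $\Omega/\Gamma$ of finite
volume, with $\Omega$ Gromov-hyperbolic and $\Gamma$ Zariski-dense in $\SL$.
We bend hyperbolic space along disjoint hyperplanes, alternately by factors
$\lambda$ and $1/\lambda$, and show that the developing map is a
$\lambda$-bi-Lipschitz homeomorphism onto a properly convex open set. No study
of the cusps is needed.

\medskip
\noindent\textsc{Résumé.}
Nous donnons une preuve courte de l'existence, pour chaque $n\geqslant 2$, de
variétés projectives strictement convexes, non compactes, de volume fini et
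d'holonomie Zariski-dense. Elle repose sur le fait que la développante d'un
pliage alterné est bilipschitzienne.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a properly convex open subset of the real projective space
$\PP$, and let $\Aut(\Omega)$ be its stabiliser in $\SL$. Each torsion-free
discrete subgroup $\Gamma$ of $\Aut(\Omega)$ defines a manifold
$\Omega/\Gamma$, which inherits a distance and a measure from $\Omega$.

When $\Omega$ is an ellipsoid, this manifold is hyperbolic, and arithmetic
supplies non-compact examples of finite volume in all dimensions. The main
theorem of Marquis's paper \cite{Mar} says that ellipsoids are not the only
source of such examples. Our purpose is to give it a short proof.

\begin{thm}
For every $n\geqslant 2$ one can find a properly convex and strictly convex
open set $\Omega\subset\PP$ and a torsion-free discrete subgroup $\Gamma$ of
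$\Aut(\Omega)$ with the following properties.
\begin{enumerate}
\item The manifold $\Omega/\Gamma$ has finite volume and is not compact.
\item The index of $\Gamma$ in $\Aut(\Omega)$ is finite, so that $\Omega$ is
not homogeneous.
\item The Hilbert distance of $\Omega$ is Gromov-hyperbolic.
\item The group $\Gamma$ is Zariski-dense in $\SL$.
\end{enumerate}
\end{thm}

\begin{rema}
The proof produces one example for each real number $\lambda>1$, together with
a $\lambda$-bi-Lipschitz homeomorphism from a fixed hyperbolic manifold onto
it. All the geometric assertions of the theorem are read off from this
homeomorphism.
\end{rema}

\subsection{Hilbert geometry}

\subsubsection{Distance, norm and measure}
An open subset $\Omega$ of $\PP$ is \emph{properly convex} if it is convex and
bounded in some affine chart. It is \emph{strictly convex} if moreover every
segment in $\partial\Omega$ is a point. Put a Euclidean norm on such a chart.
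If $p,x,y,p'$ are aligned in this order, with $x,y\in\Omega$ and
$p,p'\in\partial\Omega$, and if $u$ is a vector tangent at $x$ to their line,
the \emph{Hilbert distance} and the \emph{Hilbert norm} are
\[
d_\Omega(x,y)=\frac12\ln\frac{|p-y|\,|p'-x|}{|p-x|\,|p'-y|},
\qquad
\|u\|_\Omega=\frac{|u|}{2}\Big(\frac1{|p-x|}+\frac1{|p'-x|}\Big).
\]
The \emph{Busemann measure} $\mu_\Omega$ has as density at $x$ the volume of
the Euclidean unit ball divided by that of the unit ball of $\|\cdot\|_\Omega$
at $x$. It defines the volume of $\Omega/\Gamma$.

\begin{fact}
These three objects are projectively invariant. The distance $d_\Omega$ is the
length distance of $\|\cdot\|_\Omega$, and segments are geodesics. The norm
decreases when $\Omega$ increases, and at the centre of a Euclidean ball of
radius $a$ it equals $|u|/a$. The group $\Aut(\Omega)$ is closed in $\SL$ and
acts properly on $\Omega$.
\end{fact}

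We shall work in the sphere $\Sn$ of rays $[z]$ of $\R^{n+1}$, whose affine
charts are the open hemispheres. A properly convex open subset of $\Sn$ is
identified with its image in $\PP$.

\subsubsection{Hyperbolic space and duality}
Throughout the paper, $\langle\cdot,\cdot\rangle$ is the bilinear form of
\[
q(z)=z_1^2+\dots+z_n^2-2z_{n+1}^2 .
\]
Hyperbolic space is the ellipsoid
$\Hn=\{[z]\mid q(z)<0,\ z_{n+1}>0\}$ with its Hilbert distance $d$. We
represent its points by vectors with $q=-1$, so that
$\langle x,y\rangle=-\cosh d(x,y)$. The \emph{dual} $K^*$ of a set
$K\subset\Sn$ is the interior of
\[
\{[\xi]\in\Sn\mid \langle\xi,z\rangle<0\text{ for all }[z]\in K\}.
\]
Duality reverses inclusions. For $x\in\Hn$ the space $x^\perp$ is Euclidean,
and $u\mapsto[x+u]$ identifies it with an affine chart centred at $x$. Put
\[
B_x(a)=\{[x+u]\mid u\in x^\perp,\ |u|<a\}.
\]
Then $B_x(1)=\Hn$, and $B_x(\tanh r)$ is the hyperbolic ball of centre $x$ and
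radius $r$. Since $\langle x+u,x+u'\rangle=-1+\langle u,u'\rangle$, we have
$B_x(a)^*=B_x(1/a)$. In particular $(\Hn)^*=\Hn$.

\subsection{A short history}

\subsubsection{The compact case}
Johnson and Millson \cite{JM}, following an idea of Thurston, deformed
hyperbolic manifolds by \emph{bending} them along totally geodesic
hypersurfaces. With results of Koszul \cite{Kos} and Benoist \cite{Ben}, this
gives compact quotients of non-homogeneous strictly convex sets in every
dimension $n\geqslant2$.

\subsubsection{The finite volume case}
Marquis treated surfaces in \cite{MarS} and applied bending in all dimensions
in \cite{Mar}. There he proves convexity by a local-to-global theorem close to
one of Kapovich \cite{Kap}. He then places the convex set between two
ellipsoids at each cusp, and studies the dynamics on its boundary. The step
concerning the cusps, \cite[Prop.~6.9]{Mar}, is false for a general
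hypersurface, as Ballas and Marquis point out in the introduction of
\cite{BM}. They repair the construction for $n\geqslant3$ by classifying the
ends that bending can create. Their work shows that bends of opposite signs
can cancel in a cusp, as they do for a separating hypersurface; see also
\cite{Mon}. Gromov-hyperbolicity then comes from the general theory of
strictly convex manifolds of finite volume \cite{CLT1,CM}. For small
deformations, convexity can instead be drawn from the extension of Koszul's
theorem to manifolds with ends, due to Cooper, Long and Tillmann \cite{CLT2}.

\subsubsection{What is borrowed and what is new}
Our examples are bendings along a separating hypersurface, so they are of the
kind considered in \cite{BM}. The use of congruences to get disjoint
hyperplanes goes back to Millson \cite{Mil}. Comparison with an inner and an
outer ellipsoid is an idea from \cite{Mar}. An ellipsoid stretched so as to
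contain two adjacent pieces appears in \cite{BV}, and convexity is propagated
along a tree of convex sets in \cite{DGK}.

The new ingredient is Lemma~\ref{key}. We attach an inner and an outer
ellipsoid to \emph{every point} of $\Hn$, and show that every inner ellipsoid
lies in every outer one. The statement recalls Blaschke's rolling theorem. Its
proof uses only duality and the fact that nested half-spaces have nested
neighbourhoods. It replaces the local-to-global theorem, the analysis of the
ends and the dynamics on the boundary.

\subsection{Plan}
Section~\ref{s:lattice} constructs a lattice which preserves a two-coloured
decomposition of $\Hn$. Section~\ref{s:bending} defines the bending and states
the convexity theorem, which is proved in Section~\ref{s:proof}. Zariski
density, finiteness of the volume and Gromov-hyperbolicity follow in
Sections~\ref{s:zariski}, \ref{s:volume} and~\ref{s:gromov}. Apart from
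textbook facts, the only result we quote is Theorem~\ref{borel}.

\section{Construction of a two-coloured hyperbolic manifold}\label{s:lattice}

\subsection{Walls and chambers}

A vector $v$ with $q(v)=1$ defines a hyperplane and a half-space of $\Hn$:
\[
H_v=\{x\in\Hn\mid\langle x,v\rangle=0\},\qquad
H_v^+=\{x\in\Hn\mid\langle x,v\rangle\geqslant0\}.
\]

\begin{defi}
A \emph{system of walls} is a locally finite family of pairwise disjoint
hyperplanes of $\Hn$. Its \emph{chambers} are the closures of the components
of the complement of the walls.
\end{defi}

Each wall bounds exactly two chambers and disconnects $\Hn$. The chambers are
therefore the vertices of a tree whose edges are the walls. We colour them
\emph{white} and \emph{black} so that adjacent chambers have different
colours. An isometry which permutes the walls either preserves the two colours
or exchanges them.

\subsection{Construction of the lattice}

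\begin{theo}[Borel and Harish-Chandra \cite{BHC}, Borel \cite{Bor}]\label{borel}
Let $f$ be a rational quadratic form of signature $(m,1)$, with $m\geqslant2$.
Every finite-index subgroup of $\OO(f,\Z)$ is a lattice in $\OO(f)$, and its
Zariski closure contains the identity component of $\OO(f)$. This lattice is
non-uniform if $f$ has a non-zero rational isotropic vector.
\end{theo}

Let $L$ be the group of elements of $\OO(q,\Z)$ which preserve $\Hn$ and are
congruent to the identity modulo $2$. Let $V=L\cdot e_1$ be the orbit of the
first basis vector.

\begin{lemm}\label{walls}
The hyperplanes $H_v$, $v\in V$, form a system of walls. The vectors normal to
the walls of any one chamber span $\R^{n+1}$.
\end{lemm}

\begin{proof}
Two vectors $v,v'\in V$ are congruent to $e_1$ modulo $2$, so
$\langle v,v'\rangle$ is an odd integer. If $x\in H_v\cap H_{v'}$, they are
unit vectors of the Euclidean space $x^\perp$, and the Cauchy--Schwarz
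inequality forces $v'=\pm v$. Next, if $H_v$ passes within distance $R$ of a
given point $x$, then $|\langle v,x\rangle|\leqslant\sinh R$. Together with
$q(v)=1$, this confines the integer vector $v$ to a bounded set. The family is
thus locally finite.

Let $E_c$ be the span of the normals to the walls of a chamber $c$, and let
$c'$ be adjacent to $c$ along $H_v$. The reflection
$z\mapsto z-2\langle z,v\rangle v$ belongs to $L$, so it maps $c$ to $c'$ and
$E_c$ to $E_{c'}$. It also preserves $E_c$, because $v\in E_c$. Hence $E_c$
does not depend on $c$. It is therefore a non-zero $L$-invariant subspace, and
the density statement in Theorem~\ref{borel} gives $E_c=\R^{n+1}$.
\end{proof}

\begin{nota}
We write $\Lambda$ for the group of elements of $L$ which preserve the colours
and are congruent to the identity modulo $4$. We write $\Lambda_v$ for the
stabiliser of $v\in V$ in $\Lambda$.
\end{nota}

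The group $\Lambda$ is normal and of finite index in $L$. Its elements have
determinant $1$, and it is torsion-free by Minkowski's lemma on congruence
subgroups of level at least $3$. Since $q(e_1+e_2+e_{n+1})=0$, the hyperbolic
manifold $\Hn/\Lambda$ has finite volume and is not compact.

\begin{lemm}\label{stab}
For $v\in V$, the Lie algebra of the Zariski closure of $\Lambda_v$ is
\[
\so(q)_v=\{X\in\so(q)\mid Xv=0\}.
\]
\end{lemm}

\begin{proof}
After conjugating by an element of $L$, we may take $v=e_1$. Then $\Lambda_v$
has finite index in $\OO(f,\Z)$, where $f=z_2^2+\dots+z_n^2-2z_{n+1}^2$. For
$n\geqslant3$ we apply Theorem~\ref{borel}. For $n=2$ the group $\OO(f)$ has
dimension one, and $\OO(f,\Z)$ contains the element of infinite order
$\left(\begin{smallmatrix}3&4\\2&3\end{smallmatrix}\right)$.
\end{proof}

\section{Bending}\label{s:bending}

\subsection{The developing map}

Fix $\lambda>1$ and a coloured system of walls. When $q(v)=1$, let $A_v=A_{-v}$
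be the linear map which fixes $v^\perp$ pointwise and multiplies $v$ by
$\lambda$. Choose a white chamber as base. As the chambers form a tree, there
is a unique family of matrices $g_c\in\mathrm{GL}_{n+1}(\R)$, indexed by the
chambers and equal to the identity at the base, such that
\begin{equation}\label{rule}
g_b=g_wA_v\qquad\text{whenever $w$ is white, $b$ is black and $w\cap b=H_v$.}
\end{equation}
Along a path in the tree, the bending factors are thus alternately $\lambda$
and $1/\lambda$.

\begin{defi}
The \emph{developing map} of the alternating bending is the map
$\dev\colon\Hn\to\Sn$ which coincides with $g_c$ on each chamber $c$.
\end{defi}

It is well defined because $A_v$ fixes $H_v$ pointwise.

\subsection{The geometry of a single bend}\label{single}

The map $(h,s)\mapsto[h+sv]$ gives coordinates $H_v\times\R$ on an open subset
of $\Sn$, in which $A_v$ is $(h,s)\mapsto(h,\lambda s)$. Near a point of the
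wall $H_v=w\cap b$, the map $g_w^{-1}\circ\dev$ is the identity on one side
and multiplies $s$ by $\lambda$ on the other. So \emph{$\dev$ is a local
homeomorphism}.

The point $(h,\tanh\tau)$ lies on the geodesic perpendicular to $H_v$ at $h$,
at signed distance $\tau$ from $H_v$. Define $r>0$ by $\tanh r=1/\lambda$, and
let $N_v$ be the open $r$-neighbourhood of the half-space $H_v^+$ in $\Hn$. In
coordinates,
\[
N_v=\{-1/\lambda<s<1\},\qquad
N_{-v}=\{-1<s<1/\lambda\},\qquad
A_vN_v=\{-1<s<\lambda\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\filldraw[fill=gray!20] (0,-1) arc (-90:90:1) arc (90:270:0.6 and 1);
\draw[dashed] (0,1) arc (90:270:1);
\draw (0,-1)--(0,1) node[above] {$H_v$};
\draw[->] (0,0)--(0.4,0) node[right] {$v$};
\node at (0,-1.3) {$N_v$};
\draw[->] (1.5,0)--(2.5,0) node[midway,above] {$A_v$};
\begin{scope}[xshift=4cm]
\filldraw[fill=gray!20] (0,-1) arc (-90:90:1.667 and 1) arc (90:270:1);
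\draw[dashed] (0,-1) arc (-90:90:1);
\draw (0,-1)--(0,1) node[above] {$H_v$};
\node at (0.3,-1.3) {$A_vN_v=N_{-v}^*$};
\end{scope}
\end{tikzpicture}
\caption{A single bend. The dashed arcs complete the boundary of $\Hn$.}
\end{figure}

\begin{lemm}\label{dual}
We have $A_vN_v=N_{-v}^*$.
\end{lemm}

\begin{proof}
Let $[\xi]\in N_{-v}^*$. Since $N_{-v}$ contains $H_v$, the orthogonal
projection of $\xi$ to $v^\perp$ spans a ray in the dual of $H_v$ within
$v^\perp$, and this dual is $H_v$. So $[\xi]$ has coordinates $(h',s')$. Now
\[
\langle h+sv,\,h'+s'v\rangle=-\cosh d(h,h')+ss'.
\]
This is negative for all $h\in H_v$ and all $s\in(-1,1/\lambda)$ exactly when
$ss'<1$ for all these $s$, that is, when $-1\leqslant s'\leqslant\lambda$. The
interior of this set is $A_vN_v$.
\end{proof}

\subsection{A convexity theorem}

\begin{theo}\label{conv}
For every coloured system of walls and every $\lambda>1$, the map $\dev$ is a
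homeomorphism from $\Hn$ onto a properly convex open set $\Omega$. For all
$x,y\in\Hn$ and every Borel set $D\subset\Hn$,
\[
\lambda^{-1}d(x,y)\leqslant d_\Omega(\dev x,\dev y)\leqslant\lambda\,d(x,y),
\qquad
\mu_\Omega(\dev D)\leqslant\lambda^n\mu_{\Hn}(D).
\]
\end{theo}

\subsection{The holonomy}

Take now the walls of Lemma~\ref{walls}. For $\gamma\in\Lambda$ put
\begin{equation}\label{hol}
\rho(\gamma)=g_{\gamma c}\,\gamma\,g_c^{-1}.
\end{equation}
Since $\gamma$ preserves the colours and $A_{\gamma v}=\gamma A_v\gamma^{-1}$,
rule \eqref{rule} shows that the right-hand side is the same for two adjacent
chambers. So it does not depend on $c$. It follows that $\rho$ is a
homomorphism and that $\dev\circ\gamma=\rho(\gamma)\circ\dev$. Moreover
$\det g_c$ is $1$ on white chambers and $\lambda$ on black ones, so $\rho$
takes its values in $\SL$.

\begin{nota}
From Section~\ref{s:zariski} on, $\Omega=\dev(\Hn)$ and $\Gamma=\rho(\Lambda)$
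refer to this example.
\end{nota}

By Theorem~\ref{conv}, $\dev$ conjugates the free and properly discontinuous
action of $\Lambda$ on $\Hn$ to its action on $\Omega$ through $\rho$. Hence
$\rho$ is faithful, and $\Gamma$ is a torsion-free discrete subgroup of
$\Aut(\Omega)$.

\section{Proof of the convexity theorem}\label{s:proof}

\subsection{Inner and outer ellipsoids}

\begin{defi}
Let $x$ be a point of a chamber $c$. The \emph{inner} and \emph{outer
ellipsoids} of $(x,c)$ are
\[
\begin{array}{lll}
\Ein_{x,c}=g_c\Hn, & \Eout_{x,c}=g_cB_x(\lambda) & \text{if $c$ is white,}\\[4pt]
\Ein_{x,c}=g_cB_x(1/\lambda),\quad & \Eout_{x,c}=g_c\Hn & \text{if $c$ is black.}
\end{array}
\]
\end{defi}

\begin{lemm}\label{key}
Every inner ellipsoid is contained in every outer ellipsoid.
\end{lemm}

We first deduce the theorem, by the classical path-lifting argument of
Hadamard.

\subsection{Proof of Theorem \ref{conv} from Lemma \ref{key}}

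Let $\Omega$ be the convex hull of the union of the inner ellipsoids. It is
open, and the lemma gives
\[
\dev x\in\Ein_{x,c}\subset\Omega\subset\Eout_{x,c}
\qquad\text{whenever }x\in c.
\]
So $\Omega$ is properly convex and contains the image of $\dev$. In the chart
centred at $x$, where $\Hn$ is the unit ball, the set $g_c^{-1}\Omega$ lies
between the balls of radii $1/\lambda$ and $\lambda$. Every vector $u$ tangent
at $x\in c$ therefore satisfies
\begin{equation}\label{norm}
\lambda^{-1}\|u\|_{\Hn}\leqslant\|dg_c(u)\|_\Omega\leqslant\lambda\|u\|_{\Hn}.
\end{equation}

Fix $x\in\Hn$ and $p\in\Omega$. We claim that the segment $[\dev x,p]$,
parametrised by $[0,1]$, lifts through the local homeomorphism $\dev$ to a
path starting at $x$. By the local form of $\dev$ in \S\ref{single}, a lift
over a compact interval is made of finitely many segments, each lying in a
chamber. By \eqref{norm} its length is at most $\lambda\,d_\Omega(\dev x,p)$.
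A lift over $[0,t)$ thus has finite length, and extends to $[0,t]$ because
$\Hn$ is complete. If $t<1$, a local inverse of $\dev$ extends it further.
This proves the claim.

Let $\sigma(p)$ be the endpoint of this lift. The map
$\sigma\colon\Omega\to\Hn$ is continuous, since the finitely many local
inverses which lift one segment also lift the nearby ones. It satisfies
$\dev\circ\sigma=\mathrm{id}$. Its image is open because $\dev$ is a local
homeomorphism, and closed because it is the fixed set of $\sigma\circ\dev$.
Hence $\sigma$ is onto, and $\dev\colon\Hn\to\Omega$ is a homeomorphism.

The bound on the length of lifts gives
$d(x,y)\leqslant\lambda\,d_\Omega(\dev x,\dev y)$. The other two inequalities
follow by integrating \eqref{norm}, respectively along $[x,y]$ and over the
part of $D$ in each chamber. \qed

\subsection{Proof of Lemma \ref{key}}

Let $x\in c$ and $y\in c'$. We show that $\Ein_{y,c'}\subset\Eout_{x,c}$. If
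$c=c'$, then $g_c\Hn$ lies between the two.

Otherwise, let $c=c_0,c_1,\dots,c_k=c'$ be the shortest path in the tree.
Write $c_{j-1}\cap c_j=H_{v_j}$, with $v_j$ pointing into $c_j$. The walls
being disjoint, we have
\[
y\in H_{v_k}^+\subset\dots\subset H_{v_1}^+,\qquad
x\in H_{-v_1}^+\subset\dots\subset H_{-v_k}^+ .
\]
Take $r$-neighbourhoods in both chains, and then take duals in the second.
Since the ball of radius $r$ about $x$ is $B_x(1/\lambda)$, with dual
$B_x(\lambda)$, we get
\begin{gather}
B_y(1/\lambda)\subset N_{v_k}\subset\dots\subset N_{v_1}\subset\Hn,
\label{black}\\
\Hn\subset N_{-v_k}^*\subset\dots\subset N_{-v_1}^*\subset B_x(\lambda).
\label{white}
\end{gather}
Let $w$ be the white chamber and $b$ the black chamber among $c_{j-1},c_j$. By
\eqref{rule} and Lemma~\ref{dual}, we may define
\[
U_j=g_bN_{v_j}=g_wN_{-v_j}^*\qquad(1\leqslant j\leqslant k).
\]
Put also $U_0=\Eout_{x,c}$ and $U_{k+1}=\Ein_{y,c'}$. For each
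$0\leqslant j\leqslant k$, the sets $U_{j+1}$ and $U_j$ are the images under
$g_{c_j}$ of two consecutive terms of \eqref{black} if $c_j$ is black, and of
\eqref{white} if $c_j$ is white. In both cases $U_{j+1}\subset U_j$. Hence
$U_{k+1}\subset U_0$. \qed

\section{Zariski density}\label{s:zariski}

As in \cite{Mar}, we show that the Zariski closure of $\Gamma$ contains the
identity components of two different orthogonal groups.

\begin{prop}\label{zar}
The group $\Gamma$ is Zariski-dense in $\SL$.
\end{prop}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of its Zariski closure, and let $c$ be a
chamber. If $H_v$ is a wall of $c$, then $\Lambda_v$ preserves $c$, so
$\rho(\Lambda_v)=g_c\Lambda_vg_c^{-1}$ by \eqref{hol}. By Lemma~\ref{stab},
$\mathfrak g$ contains $g_c\,\so(q)_v\,g_c^{-1}$.

Lemma~\ref{walls} provides a basis $v_1,\dots,v_{n+1}$ of normals to walls of
$c$. The map $X\mapsto(\langle Xv_i,v_j\rangle)_{i,j}$ identifies $\so(q)$
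with the skew-symmetric matrices, and $\so(q)_{v_k}$ with those whose $k$-th
row vanishes. These subspaces span $\so(q)$ because $n+1\geqslant3$. So
$\mathfrak g$ contains $g_c\,\so(q)\,g_c^{-1}$ for every $c$.

Taking the base chamber and one of its neighbours, we see that $\mathfrak g$
contains $\so(q)$ and $\so(q\circ A_v^{-1})$ for some $v$. These algebras
differ, since the two forms are not proportional. But $\sln/\so(q)$ is the
$\so(q)$-module of traceless self-adjoint endomorphisms, which is irreducible.
Therefore $\mathfrak g=\sln$.
\end{proof}

\begin{coro}\label{discrete}
The group $\Aut(\Omega)$ is discrete. In particular $\Omega$ is not
homogeneous.
\end{coro}

\begin{proof}
The Lie algebra of this closed group is normalised by $\Gamma$, so it is an
ideal of the simple algebra $\sln$. It is a proper ideal because $\SL$ is
connected and transitive on $\PP$. Hence it is zero.
\end{proof}

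\section{Finiteness of the volume}\label{s:volume}

\begin{prop}\label{vol}
The manifold $\Omega/\Gamma$ has finite volume and is not compact.
\end{prop}

\begin{proof}
By Theorem~\ref{conv}, $\dev$ induces a homeomorphism
$\Hn/\Lambda\to\Omega/\Gamma$ which multiplies volumes by at most $\lambda^n$.
\end{proof}

\begin{coro}\label{index}
The index of $\Gamma$ in $\Aut(\Omega)$ is finite.
\end{coro}

\begin{proof}
Let $G$ be the image of $\Aut(\Omega)$ in $\mathrm{PGL}_{n+1}(\R)$. The kernel
has order at most $2$, and $\Gamma$ embeds in $G$. By
Corollary~\ref{discrete}, $G$ is countable and acts properly discontinuously.
So some point of $\Omega$ has trivial stabiliser, and a small ball $B$ about
it has pairwise disjoint translates. Choosing one translate for each coset
$\Gamma g$, we find that $[G:\Gamma]\,\mu_\Omega(B)$ is at most the volume of
$\Omega/\Gamma$.
\end{proof}

\section{Gromov-hyperbolicity}\label{s:gromov}

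\begin{prop}\label{gro}
The space $(\Omega,d_\Omega)$ is Gromov-hyperbolic.
\end{prop}

\begin{proof}
A geodesic space which is quasi-isometric to a Gromov-hyperbolic geodesic
space is itself Gromov-hyperbolic \cite[III.H.1.9]{BH}. By
Theorem~\ref{conv}, this applies to $\Omega$ and $\Hn$.
\end{proof}

Strict convexity is a known consequence \cite{Ben}. We recall the argument.

\begin{coro}\label{strict}
The open set $\Omega$ is strictly convex.
\end{coro}

\begin{proof}
Use a chart in which $\Omega$ is bounded and contains the origin $0$. Suppose
that $[a,a']$ is a maximal non-trivial segment of $\partial\Omega$, with
midpoint $m$, and let $t<1$ tend to $1$. The triangles $(0,ta,ta')$ are
uniformly thin. So $tm$ stays at bounded Hilbert distance from a point $x_t$
of $[0,a)\cup[0,a')$, say of $[0,a)$ along a subsequence. As
$d_\Omega(0,tm)\to\infty$, we have $x_t\to a$. Let $p_t$ be the point where
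the ray from $tm$ through $x_t$ meets $\partial\Omega$. By maximality of
$[a,a']$, we also have $p_t\to a$. Then
\[
d_\Omega(x_t,tm)\geqslant\frac12\ln\frac{|p_t-tm|}{|p_t-x_t|}
\longrightarrow\infty,
\]
which is a contradiction.
\end{proof}

Propositions \ref{zar}, \ref{vol} and \ref{gro}, with their corollaries, prove
the theorem of the introduction.

\end{document}
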